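\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Ll}{\mathcal{L}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hyp}{Assumption}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[One price reveals the market]{One price reveals the market: a random-supply price model with private information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $N$ agents who trade one commodity in continuous time. The supply is driven by a hidden diffusion of any dimension, and each inventory is private and subject to private shocks. We prove that, for almost every choice of smooth convex running costs, the past of the single market-clearing price determines the inventories and trading rates of all agents, up to relabeling identical agents. Hence, whatever the private signals, there is a rational expectations equilibrium that attains the full-information optimum. In contrast with the classical static theory, the number of sources of uncertainty is not restricted by the number of prices, and noise in the supply hides nothing. The information is carried by the iterated volatilities of the price. We also give an explicit family of such markets, and we show that the linear-quadratic model is an exception.
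\end{abstract}

\maketitle

\section{Introduction}

Price formation models in mean-field game (MFG) theory describe agents who trade a commodity and interact only through its price. The price is an unknown, fixed by the requirement that demand equal supply. Gomes and Sa\'ude \cite{GS} studied a deterministic model of this kind. Gomes, Gutierrez, and Ribeiro \cite{GGR} considered $N$ agents and a random supply. For convex costs, they constructed the price as the Lagrange multiplier of the balance condition in a planning problem. In this paper, we ask whether that price is enough to run the market when the agents cannot see the randomness that drives it.

The question comes from the application behind these models. A grid operator broadcasts a price, and each household decides how to use its battery. The household knows its own charge and consumption. It does not know the charge of the other batteries or the weather at the wind farms. Yet its optimal decision depends on these quantities, because they determine future prices. Unless the price itself conveys them, as Hayek \cite{Hay} argued that prices do, the equilibrium cannot be decentralized.

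Information has been modeled in two ways. In the first, everything that affects the price is public. This is the case in \cite{GGR,GGL}, in the intraday electricity model of \cite{ACP}, and in the securities markets of Fujii and Takahashi \cite{FT1,FT2}. In the finite market of \cite{FT2}, each agent observes the idiosyncratic noise of all the others. Remark 3.1 of that paper identifies the desirable setting as the one where an agent sees only the price and its own information. The authors remove the need to observe the other agents by letting $N\to\infty$.

Our work follows the second way, rational expectations, in which agents learn from the price. Here, equilibria may fail to exist \cite{Kre}. Radner \cite{Rad} proved the generic existence of revealing equilibria for finitely many information states. Allen \cite{Al1,Al2} extended this to signals whose dimension is smaller than that of the prices. When the dimensions agree, there are robust examples of non-existence \cite{JR}. When the signals have the larger dimension, Jordan \cite{Jor} obtained generic existence by means of highly irregular price functions. A random supply is the standard device for preventing revelation \cite{GrSt,Hel}, and the dynamic theory is mostly linear and Gaussian \cite{Fut,Tow,Wan}.

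We show that the dimension restriction disappears in continuous time. We have one price and arbitrarily many sources of uncertainty, and the price is a smooth function of the state. Nevertheless, it generically reveals the whole allocation. To our knowledge, no such result was available. We borrow two ideas. One is that the quadratic variation of an observation is itself an observation, which is familiar in filtering \cite{JL,CKX}. The other is the dimension count behind generic observability and delay embeddings \cite{Aey,Tak,SYC}. Those embedding theorems perturb the observed function freely. Our observed function is an equilibrium price, and we may only perturb time-independent costs, each a function of two variables. Such a perturbation also changes the future behavior of every agent. The main step is to separate its direct effect on the price from this indirect one.

We now describe the model. Fix $T>0$ and $N,m\geq1$. A factor $Y$ with values in $\Rr^m$ drives the supply per agent, $Q$:
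\begin{equation}\label{eq:supply}
dY_t=b(t,Y_t)\,dt+dW^0_t,\qquad Q_t=S(t,Y_t).
\end{equation}
Agent $i$ trades at the rate $v^i$, and its inventory satisfies
\begin{equation}\label{eq:state}
dX^i_t=v^i_t\,dt+\sigma_i\,dW^i_t .
\end{equation}
Here, $\sigma_i\geq0$, and $W=(W^1,\dots,W^N,W^0)$ is a standard Brownian motion in $\Rr^{N+m}$. Given a price $\varpi$, the agent pays
\begin{equation}\label{eq:cost}
J_i[v^i]+\Ee\int_0^T\varpi_tv^i_t\,dt,\qquad
J_i[v^i]=\Ee\Big[\int_0^TL^i(X^i_t,v^i_t)\,dt+\Psi^i(X^i_T,Y_T)\Big].
\end{equation}
The agents are partitioned into \emph{types}, and agents of one type share $\sigma_i$, $L^i$, and $\Psi^i$. Any partition is allowed. The agents of \cite{GGR} form a single type with $\sigma_i=0$. The dependence of $\Psi^i$ on $Y_T$ permits an uncertain common value for the commodity.

Let $\FF$ be the filtration generated by $(X_0,Y_0,W)$, and let $\FF^\varpi$ be the one generated by $\varpi$. The private information of agent $i$ is a filtration $\GG^i\subset\FF$ to which $X^i_0$ and $W^i$ are adapted. It may contain further signals, or none.

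\begin{problem}\label{pb}
Find a square-integrable, $\FF$-progressive price $\varpi$ and controls $v^1,\dots,v^N$ with the following properties. Each $v^i$ is $\GG^i\vee\FF^\varpi$-progressive and minimizes \eqref{eq:cost} among the square-integrable controls with that measurability, and
\begin{equation}\label{eq:balance}
\frac1N\sum_{i=1}^Nv^i_t=Q_t\qquad dt\otimes d\mathbb P\text{-a.e.}
\end{equation}
\end{problem}

When the $\GG^i$ and the supply jointly generate $\FF$, this is the usual notion of a rational expectations equilibrium. When every $\GG^i$ equals $\FF$, Problem \ref{pb} has a unique solution, the \emph{full-information equilibrium}, and it minimizes $\sum_iJ_i$ subject to \eqref{eq:balance}. We call the market \emph{revealing} if, in this equilibrium, the measure
\[
\mu^\tau_t=\sum_{i\in\tau}\delta_{(X^i_t,v^i_t)}
\]
is $\Ff^\varpi_t$-measurable for each type $\tau$ and each $t\in(0,T]$. Our main result is the following. The space $\Ll$ of convex running costs and the random perturbations $L_\lambda$ are defined in Section \ref{sec:hyp}.

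\begin{theorem}\label{thm:main}
Suppose that Assumptions \ref{h:init}--\ref{h:L} hold.
\begin{enumerate}
\item Under Assumption \ref{h:pert}, the market with running costs $L_\lambda$ is revealing for almost every $\lambda$.
\item The running costs for which the market is revealing form a dense $G_\delta$ subset of $\Ll$.
\item In a revealing market, the full-information equilibrium solves Problem \ref{pb} for every choice of $\GG^1,\dots,\GG^N$.
\end{enumerate}
\end{theorem}

For example, suppose that the agents have distinct types, that all $\sigma_i>0$, that $m=1$, and that $S(t,\cdot)$ is injective. Then, generically, $\Ff_t^\varpi=\Ff_t$ for $t>0$: one price generates the filtration of $N+1$ Brownian motions.

Section \ref{sec:hyp} lists the assumptions. In Section \ref{sec:full}, we show that the full-information price is a smooth function of the state. Section \ref{sec:info} describes what can be read from its path and proves part (3). Parts (1) and (2) are proved in Section \ref{sec:generic}. In Section \ref{sec:LQ}, we show that the conclusion fails for the linear-quadratic model, and we give explicit revealing markets, with no appeal to genericity.

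\section{Assumptions and notation}\label{sec:hyp}

All filtrations are completed. We write $\HH$ for the Hilbert space of square-integrable $\FF$-progressive processes, scalar or vector-valued, with norm $\|v\|^2=\Ee\int|v_t|^2dt$. The state is $Z=(X^1,\dots,X^N,Y)$, with values $z=(x,y)\in\Rr^n$, where $n=N+m$. We set
\[
\Sigma=\operatorname{diag}(\sigma_1,\dots,\sigma_N,1,\dots,1),\qquad \Gamma(f,g)=\Sigma\nabla f\cdot\Sigma\nabla g .
\]
The symbols $\nabla$ and $D$ never include time derivatives. For a constant vector $e$, $\partial_e$ is the derivative in the direction $e$. A function belongs to the class $\Bb$ if it is smooth in all its variables and its derivatives of each order $\geq1$ in the variables other than time are bounded.

\begin{hyp}\label{h:init}
$X_0$, $Y_0$, and $W$ are independent, $X_0$ and $Y_0$ are square-integrable, and $X_0$ has a density on $\Rr^N$.
\end{hyp}

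The next condition says that the supply is genuinely noisy.

\begin{hyp}\label{h:supply}
$b,S\in\Bb$, and for each $t$ we have $\nabla_yS(t,y)\neq0$ for almost every $y$.
\end{hyp}

\begin{hyp}\label{h:Psi}
Each $\Psi^i$ is smooth, convex in $x$, and of at most quadratic growth, and $\Psi^i_x\in\Bb$.
\end{hyp}

Fix $\theta>0$. Let $\Ll$ be the set of families $L=(L^\tau)$ of smooth functions on $\Rr^2$, one for each type, such that $\nabla L^\tau\in\Bb$ and $L^\tau(x,v)-\frac\theta2v^2$ is convex. We write $L^i=L^\tau$ for $i\in\tau$. The seminorms $|L^\tau(0)|$, $|\nabla L^\tau(0)|$, and $\sup|D^rL^\tau|$, $r\geq2$, make $\Ll$ a complete metrizable space.

\begin{hyp}\label{h:L}
$L\in\Ll$.
\end{hyp}

Our last assumption gives a meaning to ``almost every cost''.

\begin{hyp}\label{h:pert}
For some $\delta>0$, the family $L^\tau-\frac\delta2(x^2+v^2)$ belongs to $\Ll$. The functions $\varphi_1,\varphi_2,\ldots\in C_c^\infty(\Rr^2)$ satisfy $\sum_j\sup|D^2\varphi_j|\leq\delta$. For each $r$, we have $\sum_j\|\varphi_j\|_{C^r}<\infty$, and the span of the $\varphi_j$ is dense in $C_c^\infty(\Rr^2)$ in the $C^r(\Rr^2)$ norm.
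\end{hyp}

Such $\varphi_j$ are obtained by rescaling a dense sequence, and they can be taken as small as we wish. We define $L_\lambda\in\Ll$ by
\[
L^\tau_\lambda=L^\tau+\sum_j\lambda_{\tau,j}\,\varphi_j ,
\]
where the $\lambda_{\tau,j}$ are independent and uniformly distributed on $(-1,1)$.

\section{The $N$-agent problem with full information}\label{sec:full}

From now on, Assumptions \ref{h:init}--\ref{h:L} are in force. Given $(t,z)$ and $p\in\Rr^N$, let $(\hat V,\hat\Phi)(t,z,p)\in\Rr^N\times\Rr$ solve
\begin{equation}\label{eq:static}
L^i_v(x_i,\hat V_i)+p_i+\hat\Phi=0\quad(1\leq i\leq N),\qquad \sum_i\hat V_i=NS(t,y).
\end{equation}
Because $\theta\leq L^i_{vv}\leq C$, the solution exists and is unique, and the Jacobian of this system has a bounded inverse. Thus, $\hat V,\hat\Phi\in\Bb$. Put $B=(\hat V,b)$ and $f_i=L^i_x(x_i,\hat V_i)$. We consider the system
\begin{equation}\label{eq:pde}
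\partial_tp_i+\tfrac12\operatorname{tr}(\Sigma^2D^2p_i)+B(t,z,p)\cdot\nabla p_i+f_i(t,z,p)=0,\qquad p_i(T,z)=\Psi^i_x(x_i,y).
\end{equation}
Given a solution $p$, we set $(V,\Phi)(t,z)=(\hat V,\hat\Phi)(t,z,p(t,z))$.

\begin{proposition}\label{prop:full}
System \eqref{eq:pde} has a unique solution $p\in\Bb$. The full-information equilibrium is unique, and it is given by
\begin{equation}\label{eq:feedback}
v_t=V(t,Z_t),\qquad\varpi_t=\Phi(t,Z_t),\qquad dZ_t=B(t,Z_t,p(t,Z_t))\,dt+\Sigma\,dW_t .
\end{equation}
Both $p(t,z)$ and $(v,\varpi)\in\HH$ depend continuously on $L\in\Ll$. Under Assumption \ref{h:pert}, the solution for $L_\lambda$ belongs to $\Bb$ as a function of $t$, $z$, and any finite set of coordinates of $\lambda$.
\end{proposition}

\begin{proof}
We combine the multiplier argument of \cite{GGR} with the continuation method of \cite{Del}.

\emph{Step 1: verification.} The functional $J=\sum_iJ_i$ is $\theta$-strongly convex on $\HH$, and
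\[
\nabla J[v]^i_t=L^i_v(X^i_t,v^i_t)+P^i_t,\qquad
P^i_t=\Ee\Big[\Psi^i_x(X^i_T,Y_T)+\int_t^TL^i_x(X^i_s,v^i_s)\,ds\,\Big|\,\Ff_t\Big].
\]
Write $\mathbf 1=(1,\dots,1)$. A pair $(v,\varpi)$ is a full-information equilibrium exactly when \eqref{eq:balance} holds and $\nabla J[v]=-\varpi\mathbf 1$. In that case, $v$ is the unique minimizer of $J$ under \eqref{eq:balance}, and it determines $\varpi$. If $p\in\Bb$ solves \eqref{eq:pde} and we use \eqref{eq:feedback}, It\^o's formula gives $P_t=p(t,Z_t)$. By \eqref{eq:static}, we obtain an equilibrium. The same argument applies on $[t,T]$ from any initial state $z$. Therefore, $p$ is unique.

\emph{Step 2: stability.} Consider two equilibria on $[t,T]$ driven by the same $W$, with data $(Z_t,L)$ and $(Z'_t,L')$. Let $\tilde v=v'+(Q-Q')\mathbf 1$. The components of $\tilde v-v$ add up to zero, so $\tilde v-v$ is orthogonal to $\nabla J[v]$ and to $\nabla J'[v']$. Hence,
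\[
\theta\|\tilde v-v\|^2\leq\langle\nabla J[\tilde v]-\nabla J[v],\tilde v-v\rangle=\langle\nabla J[\tilde v]-\nabla J'[v'],\tilde v-v\rangle .
\]
We have $|Y_s-Y'_s|\leq C|Y_t-Y'_t|$, and $S$, $\nabla L^i$, and $\Psi^i_x$ are Lipschitz. Using the formula for the gradient, we obtain
\begin{multline}\label{eq:stab}
\|v-v'\|+\|\varpi-\varpi'\|+\|P_t-P'_t\|_{L^2}\\
\leq C\Big(\|Z_t-Z'_t\|_{L^2}+\sum_i\big\|(\nabla L^i-\nabla L'^i)(X'^i,v'^i)\big\|\Big).
\end{multline}
This gives the continuity statements.

To treat parameters, append finitely many coordinates of $\lambda$ to $z$, with zero drift and zero noise. Then $B$ and $f$ still belong to $\Bb$. By \eqref{eq:stab}, there is $M$ such that any solution of class $\Bb$ on any interval $[t_1,T]$ satisfies $|Dp|\leq M$.

\emph{Step 3: construction.} Suppose that $p$ has been constructed on $[t_1,T]$; initially, $t_1=T$. For a function $q$ on $[t_1-h,t_1]$, let $Z$ start from $z$ at time $t$ with the drift $B(s,Z,q(s,Z))$, and define
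\[
\mathcal Tq(t,z)=\Ee\Big[p(t_1,Z_{t_1})+\int_t^{t_1}f(s,Z_s,q(s,Z_s))\,ds\Big].
\]
The noise is additive, so the derivatives of $Z$ in $z$ solve ordinary differential equations along each path. If $|Dq|\leq M+1$, Gronwall's inequality gives $|D\mathcal Tq|\leq(M+C_Mh)e^{C_Mh}$. We fix $h$, independent of $t_1$, so that this is at most $M+1$. For $r\geq2$, the derivative $D^rq$ enters the chain rule linearly. Therefore,
\[
\sup_z|D^r\mathcal Tq(t,z)|\leq C_r\Big(1+\int_t^{t_1}\sup_z|D^rq(s,z)|\,ds\Big),
\]
where $C_r$ depends on $q$ only through bounds for its derivatives of orders $1,\dots,r-1$. Let $|q(t)|_*=\sup_z|q(t,z)|/(1+|z|)$. In the same way,
\[
|\mathcal Tq(t)|_*\leq C\Big(1+\int_t^{t_1}|q(s)|_*ds\Big),\qquad
|(\mathcal Tq-\mathcal Tq')(t)|_*\leq C'\int_t^{t_1}|(q-q')(s)|_*ds,
\]
where $C'$ also depends on a bound for $|q|_*$ and $|q'|_*$.

By induction on $r$, the iterates of $\mathcal T$ starting from $p(t_1,\cdot)$ have uniformly bounded derivatives of each order $r\geq1$. They converge locally uniformly, and hence with all their derivatives, to a fixed point. By the Feynman--Kac formula, the fixed point solves the equation in \eqref{eq:pde}. The equation then gives smoothness in time, also across $t_1$. After finitely many steps, we reach $t=0$.
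\end{proof}

By uniqueness, exchanging two agents of the same type leaves $\Phi$ unchanged and exchanges the corresponding components of $p$ and $V$.

\begin{lemma}\label{lem:density}
For $t>0$, the equilibrium state $Z_t$ has a density.
\end{lemma}

\begin{proof}
By Girsanov's theorem, $Y_t$ has a density. Given $(Y_0,W)$, the map $X_0\mapsto X_t$ is, up to a translation, the flow of an ordinary differential equation with a smooth Lipschitz field. Thus, it is a diffeomorphism, and $X_t$ has a conditional density.
\end{proof}

\section{The information carried by the price}\label{sec:info}

An observer of the price knows its volatility, the volatility of that volatility, and so on. To describe these quantities, let $\Aa$ be the smallest vector space of smooth functions on $[0,T]\times\Rr^n$ that contains $\Phi$ and is closed under $\Gamma$. It is spanned by countably many functions.

\begin{lemma}\label{lem:adapted}
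If $g\in\Aa$ and $t>0$, then $g(t,Z_t)$ is $\Ff^\varpi_t$-measurable.
\end{lemma}

\begin{proof}
This holds for $\Phi$. Suppose that it holds for $g_1$ and $g_2$ at all positive times. By It\^o's formula, the covariation of $g_1(\cdot,Z)$ and $g_2(\cdot,Z)$ over $[s,t]$ is $\int_s^t\Gamma(g_1,g_2)(r,Z_r)\,dr$. For $s>0$, it is $\Ff^\varpi_t$-measurable, as a limit in probability of sums of products of increments. Divide by $t-s$ and let $s\uparrow t$.
\end{proof}

The space $\Aa$ contains the Taylor coefficients of $\Phi$ along certain straight lines through the unknown state. For $g\in\Aa$, let $\xi_g=\Sigma^2\nabla g$.

\begin{lemma}\label{lem:taylor}
For $k\geq1$ and $g_1,\dots,g_k\in\Aa$, the function $T_k(g_1,\dots,g_k)=D^k\Phi[\xi_{g_1},\dots,\xi_{g_k}]$ belongs to $\Aa$.
\end{lemma}

\begin{proof}
We have $T_1(g)=\Gamma(\Phi,g)$. Since $(D\xi_g)\xi_g=\frac12\xi_{\Gamma(g,g)}$, the product rule gives
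\[
T_{k+1}(g,\dots,g)=\Gamma\big(g,T_k(g,\dots,g)\big)-\tfrac k2\,T_k\big(g,\dots,g,\Gamma(g,g)\big).
\]
The map $T_{k+1}$ is symmetric and multilinear. We conclude by polarization and induction.
\end{proof}

Let $\Theta_i(t,z)=(x_i,V_i(t,z))$. We call the family of measures $\sum_{i\in\tau}\delta_{\Theta_i(t,z)}$, indexed by the types, the \emph{configuration} of $z$ at time $t$.

\begin{proposition}\label{prop:criterion}
Suppose that for each rational $t\in(0,T)$ there is an open set $\mathcal R\subset\Rr^n$ of full measure with the following property: if $z,z'\in\mathcal R$ and $g(t,z)=g(t,z')$ for all $g\in\Aa$, then $z$ and $z'$ have the same configuration. Then the market is revealing.
\end{proposition}

\begin{proof}
Let $F:\mathcal R\to\Rr^{\mathbb N}$ list the values at time $t$ of a countable spanning set of $\Aa$. By hypothesis, the configuration equals $\gamma\circ F$ for some map $\gamma$. The configuration and $F$ are continuous, so $\gamma$ is continuous on $F(K)$ for each compact $K\subset\mathcal R$. Thus, $\gamma$ is a Borel map on the $\sigma$-compact set $F(\mathcal R)$. By Lemmas \ref{lem:density} and \ref{lem:adapted}, $\mu^\tau_t$ is $\Ff^\varpi_t$-measurable for rational $t$. The paths of $\mu^\tau$ are weakly continuous, which gives the result for all $t\in(0,T]$.
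\end{proof}

Next, we show that an agent can find itself in the configuration.

\begin{proposition}\label{prop:ree}
In a revealing market, the full-information equilibrium solves Problem \ref{pb}.
\end{proposition}

\begin{proof}
Fix $i\in\tau$ and $t>0$. Let $X^{(1)}\leq X^{(2)}\leq\cdots$ be the ordered inventories of the agents in $\tau$. Their paths on $[0,t]$ are $\Ff^\varpi_t$-measurable. By Lemma \ref{lem:density}, the inventories are a.s. distinct at time $t$, so the ranks are constant near $t$. We claim that the rank of $i$ at time $t$ is $\mathcal G^i_t\vee\Ff^\varpi_t$-measurable.

If $\sigma_i>0$, this rank is a.s. the only $r$ for which $X^{(r)}-\sigma_iW^i$ has a finite left derivative at $t$. Indeed, $W^j-W^i$ a.s. has none for $j\neq i$. If $\sigma_i=0$ and $j\in\tau$, symmetry gives $V_i=V_j$ where $x_i=x_j$. Hence, $|V_i-V_j|\leq C|x_i-x_j|$. By Gronwall's inequality, inventories in $\tau$ that start apart never meet. The rank is then the position of $X^i_0$ among the $X^{(r)}_0$. This proves the claim.

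The rank and $\mu^\tau_t$ determine $v^i_t$. Since $v^i$ is continuous, it is $\GG^i\vee\FF^\varpi$-progressive once we set $v^i_0=0$. It minimizes \eqref{eq:cost} over all of $\HH$, and therefore over the smaller class in Problem \ref{pb}.
\end{proof}

\begin{remark}
Suppose that the agents in a revealing market see the price only on a dyadic grid, and that each one uses the conditional expectation of $v^i_t$ given its information. By martingale convergence and the continuity of $\varpi$, these controls converge to $v^i$ in $\HH$ as the mesh tends to zero. Thus, the imbalance and the excess cost of each agent tend to zero.
\end{remark}

\section{Generic running costs}\label{sec:generic}

In this section, we verify the hypothesis of Proposition \ref{prop:criterion} for almost every cost. We fix $t\in(0,T)$ and often omit it from the notation.

\subsection{The response of the price to a change of cost}

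Fix a cost in $\Ll$ and a type $\tau$. A dot denotes the derivative, at fixed $(t,z)$, when $L^\tau$ is perturbed in the direction $\varphi\in C_c^\infty(\Rr^2)$. Set
\[
d_i=\frac1{L^i_{vv}(\Theta_i)}>0,\qquad w_i=\frac{d_i}{\sum_ld_l}>0,\qquad r_i=1_{\{i\in\tau\}}\,\varphi_v(\Theta_i)+\dot p_i .
\]
Differentiating \eqref{eq:static}, we get
\begin{equation}\label{eq:lin}
\dot\Phi=-\sum_iw_ir_i,\qquad\dot V_l=-d_l\,(r_l+\dot\Phi).
\end{equation}
The first term of $r_i$ is the direct effect of the perturbation. The second is its effect through the future. Differentiating \eqref{eq:pde}, we get $\dot p(T,\cdot)=0$ and
\[
\partial_t\dot p+\tfrac12\operatorname{tr}(\Sigma^2D^2\dot p)+B\cdot\nabla\dot p+M_0\,\dot p+\sum_{i\in\tau}M_i\nabla\varphi(\Theta_i)=0 .
\]
The matrices $M_0$ and $M_i$ are built from $Dp$, $D^2L^l(\Theta_l)$, $d_l$, and $w_l$. They do not depend on $\varphi$, and they are bounded, as are their derivatives in $z$ of each order.

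Let $Z_s$ solve the equation in \eqref{eq:feedback} with $Z_t=z$. Let $dR_s=R_sM_0(s,Z_s)\,ds$ with $R_t=\mathrm{Id}$. By It\^o's formula,
\begin{equation}\label{eq:FK}
\dot p(t,z)=\sum_{i\in\tau}\Ee\int_t^TR_s\,M_i(s,Z_s)\,\nabla\varphi\big(\Theta_i(s,Z_s)\big)\,ds .
\end{equation}
The matrix $R_s$, and the derivatives in $z$ of each positive order of $Z_s$ and $R_s$, have deterministic bounds. Therefore,
\begin{equation}\label{eq:bound}
|D^k\dot p|+|D^k\dot\Phi|+|D^k\dot V|\leq C_k\|\varphi\|_{C^{k+1}}\qquad(k\geq0).
\end{equation}
We use \eqref{eq:lin} and \eqref{eq:FK} to define the dotted quantities, as linear functions of $\varphi$, for every $\varphi\in C_c^\infty(\Rr^2)$. By Proposition \ref{prop:full}, at the cost $L_\lambda$ and for $\varphi=\varphi_j$, they are the derivatives with respect to $\lambda_{\tau,j}$.

The following lemma is the key step. For a concentrated perturbation, the indirect effect is invisible in the directions of the noise, even at the order where \eqref{eq:bound} gives no smallness.

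\begin{lemma}\label{lem:local}
Let $k\geq1$, $\vartheta\in\Rr^2$, $\chi\in C_c^\infty(\Rr^2)$, and
\[
\varphi^\varepsilon=\varepsilon^{k+1}\chi\big((\cdot-\vartheta)/\varepsilon\big).
\]
For every $z$, every $e$ in the range of $\Sigma$, and $0\leq j\leq k$, the corresponding $\partial_e^j\dot p(t,z)$ tends to zero as $\varepsilon\to0$.
\end{lemma}

\begin{proof}
For $j<k$, use \eqref{eq:bound}. For $j=k$, differentiate \eqref{eq:FK} and write $\Theta=\Theta_i(s,Z_s)$. Every term in the integrand is $O(\varepsilon)$, except the one that contains $D^{k+1}\varphi^\varepsilon$. That term is bounded by
\[
C\,1_{\{|\Theta-\vartheta|\leq C\varepsilon\}}\,|\partial_e\Theta|^k .
\]
By dominated convergence, it suffices to prove that, for each $s>t$,
\begin{equation}\label{eq:level}
\mathbb P\big(\Theta=\vartheta,\ \partial_e\Theta\neq0\big)=0 .
\end{equation}

This is a form of the locality of the Malliavin derivative (see \cite{BH}), and we prove it directly. Write $e=\Sigma e'$, and let $0<h<s-t$. Replace the path $W_r$, $r\geq t$, by $W_r+u\,e'\min\{(r-t)/h,1\}$, and let $\Theta^u$ be the resulting value of $\Theta$. For each path, $\Theta^u$ is continuously differentiable in $u\in\Rr$. The values of $u$ for which $\Theta^u=\vartheta$ and $\partial_u\Theta^u\neq0$ are isolated. By Fubini's theorem, this event has probability zero for almost every $u$. The events for different $u$ are Cameron--Martin translates of one another, so the event for $u=0$ also has probability zero.

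Let $\mathcal J_{r,s}$ be the Jacobian of the flow from time $r$ to time $s$ along the path. At $u=0$,
\[
\partial_uZ_s=\frac1h\int_t^{t+h}\mathcal J_{r,s}\,e\,dr\ \longrightarrow\ \mathcal J_{t,s}\,e=\partial_eZ_s\qquad\text{as }h\to0 .
\]
Letting $h\to0$ along a sequence, we obtain \eqref{eq:level}.
\end{proof}

Now let $z$ be a point whose coordinates $x_1,\dots,x_N$ are distinct. A \emph{probe of order $k$ at $(z,i)$} is the family $\varphi^\varepsilon$ of Lemma \ref{lem:local}, applied to the type $\tau$ of agent $i$, with $\vartheta=\Theta_i(z)$ and with $\chi(x,v)=v^{k+1}/(k+1)!$ near the origin.

\begin{lemma}\label{lem:probe}
Consider a probe of order $k$ at $(z,i)$, and let $e$ be in the range of $\Sigma$. As $\varepsilon\to0$, we have $\partial^j_e\dot\Phi(z)\to0$ for $j<k$, and
\begin{equation}\label{eq:probe}
\partial_e^k\dot\Phi(z)\to-w_i\,(\partial_eV_i)^k,\qquad
\partial_e^k\dot V_l(z)\to d_l\,(w_i-\delta_{il})\,(\partial_eV_i)^k,
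\end{equation}
where the limits are evaluated at $z$. If $z'$ satisfies $\Theta_l(z')\neq\Theta_i(z)$ for all $l\in\tau$, then $\partial_e^j\dot\Phi(z')\to0$ for all $j\leq k$.
\end{lemma}

\begin{proof}
Near $z$, we have $\varphi^\varepsilon_v(\Theta_i)=(V_i-V_i(z))^k/k!$. For small $\varepsilon$, the functions $\varphi^\varepsilon_v(\Theta_l)$ with $l\in\tau\setminus\{i\}$ vanish near $z$, and those with $l\in\tau$ vanish near $z'$. By Lemma \ref{lem:local}, $\partial_e^kr_i(z)\to(\partial_eV_i(z))^k$. All the other derivatives $\partial_e^jr_l$ with $j\leq k$, at $z$ and at $z'$, tend to zero. Apply the Leibniz rule to \eqref{eq:lin}.
\end{proof}

\subsection{Separation of states}

Suppose now that Assumption \ref{h:pert} holds. The functions $\Phi$ and $V$ are continuous in $(\lambda,z)$ for the product topology. Hence, their partial derivatives are Borel functions.

We use the following observation three times. Let $G$ be a smooth function, with values in a finite-dimensional space, of finitely many derivatives of $\Phi$ and $V$ at one or two fixed points. By \eqref{eq:bound} and the density in Assumption \ref{h:pert},
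\begin{equation}\label{eq:span}
\text{the vectors }\partial G/\partial\lambda_{\tau,j}\text{ span the same space as all the vectors }\dot G .
\end{equation}

We call $z$ \emph{regular} if $x_1,\dots,x_N$ are distinct and $\Gamma(\Phi,V_l)(z)\neq0$ for every $l$. At such a state, every trading rate is correlated with the price. The regular points form an open set.

\begin{proposition}\label{prop:regular}
For almost every $\lambda$, almost every $z$ is regular.
\end{proposition}

\begin{proof}
Fix $l$, and fix $z$ with distinct $x_i$ and $\nabla_yS\neq0$. Such points have full measure. By Fubini's theorem, it is enough to show that $\Gamma(\Phi,V_l)(z)\neq0$ for almost every $\lambda$.

For $G$ as above, the set of $\lambda$ where $G=0$ and $\partial G/\partial\lambda_{\tau,j}\neq0$ is null, because it meets each line in that coordinate direction in a countable set. By \eqref{eq:span}, the set where $G=0$ and some $\dot G\neq0$ is also null.

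First, take $G=\nabla_yV_l(z)$, and suppose that $G=0$. Since $\sum_i\nabla_yV_i=N\nabla_yS\neq0$, some $i\neq l$ has $\nabla_yV_i(z)\neq0$. For a probe of order $1$ at $(z,i)$, \eqref{eq:probe} gives $\dot G\to d_lw_i\nabla_yV_i\neq0$. Hence, $\nabla_yV_l(z)\neq0$, and so $\Gamma(V_l,V_l)(z)>0$, for almost every $\lambda$.

Next, take $G=\Gamma(\Phi,V_l)(z)$. Suppose that $G=0$ and $\Gamma(V_l,V_l)(z)>0$. For a probe of order $1$ at $(z,l)$,
\[
\dot G=\Gamma(\dot\Phi,V_l)+\Gamma(\Phi,\dot V_l)\ \longrightarrow\ -w_l\,\Gamma(V_l,V_l)+d_l(w_l-1)\,G\neq0 .
\]
Therefore, $G\neq0$ for almost every $\lambda$.
\end{proof}

Let $\xi=\Sigma^2\nabla\Phi$ and $F_k=D^k\Phi[\xi,\dots,\xi]$. By Lemma \ref{lem:taylor}, $F_k\in\Aa$. We show that $2n+1$ of these functions determine the configuration.

\begin{proposition}\label{prop:separate}
For almost every $\lambda$, the following holds. If $z$ is regular and $F_k(z)=F_k(z')$ for $2\leq k\leq2n+2$, then $z$ and $z'$ have the same configuration.
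\end{proposition}

\begin{proof}
Define $G(\lambda,z,z')\in\Rr^{2n+1}$ by $G_k=F_k(z)-F_k(z')$, for $2\leq k\leq2n+2$. Fix $(\lambda,z,z')$ such that $z$ is regular and the two configurations differ. The points $\Theta_i(z)$ are distinct, so there are a type $\tau$ and $i\in\tau$ with $\Theta_i(z)\neq\Theta_l(z')$ for all $l\in\tau$.

We claim that the vectors $\dot G$ span $\Rr^{2n+1}$. Otherwise, there is $c\neq0$ with $c\cdot\dot G=0$ for all perturbations. Let $k\geq2$ be the largest index with $c_k\neq0$, and use a probe of order $k$ at $(z,i)$. We have
\[
\dot F_j=D^j\dot\Phi[\xi,\dots,\xi]+j\,D^j\Phi[\xi,\dots,\xi,\Sigma^2\nabla\dot\Phi].
\]
By Lemma \ref{lem:probe}, $\Sigma^2\nabla\dot\Phi\to0$ at $z$ and at $z'$. Apply the same lemma with $e=\xi(z)$ and with $e=\xi(z')$. We find that $\dot G_j\to0$ for $j<k$, whereas
\[
\dot G_k\to-w_i(z)\,\big(\Gamma(\Phi,V_i)(z)\big)^k\neq0 .
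\]
This contradicts $c\cdot\dot G=0$ and proves the claim. By \eqref{eq:span}, there is a set $I$ of $2n+1$ coordinates of $\lambda$ for which $D_{\lambda_I}G$ is invertible at $(\lambda,z,z')$.

Consequently, if the statement fails for $\lambda$, then $\lambda$ lies in the projection of one of the countably many Borel sets
\[
E_I=\{(\lambda,z,z'):\ G=0,\ \det D_{\lambda_I}G\neq0\}.
\]
Fix the coordinates of $\lambda$ outside $I$. By Proposition \ref{prop:full} and the implicit function theorem, the corresponding section of $E_I$ is a smooth manifold of dimension $2n$, or is empty. Its projection to $\lambda_I\in\Rr^{2n+1}$ is therefore null. The projection of $E_I$ to the space of all $\lambda$ is an analytic set, and hence measurable. By Fubini's theorem, it is null.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
Apply Propositions \ref{prop:regular} and \ref{prop:separate} at each rational $t$. For almost every $\lambda$, the hypothesis of Proposition \ref{prop:criterion} holds with $\mathcal R$ the set of regular points. This proves (1). Part (3) is Proposition \ref{prop:ree}.

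It remains to prove (2). For $L\in\Ll$ and $\delta>0$, the cost $L+\frac\delta2(x^2+v^2)$ satisfies Assumption \ref{h:pert} with arbitrarily small $\varphi_j$. Thus, (1) gives density.

Choose a countable family of bounded Lipschitz functions $\psi$ that determines finite measures on $\Rr^2$. For each $\psi$, each type $\tau$, and each rational $t\in(0,T)$, set $\zeta=\int_0^t\!\int\psi\,d\mu^\tau_s\,ds$. The paths of $\mu^\tau$ and $\varpi$ are continuous. Hence, the market is revealing if and only if each $\zeta$ is a.s. a Borel function of $\varpi|_{[0,t]}\in L^2(0,t)$. This holds if and only if, for each integer $k\geq1$, some bounded continuous function $g$ on $L^2(0,t)$ satisfies
\[
\Ee\,\big|\zeta-g(\varpi|_{[0,t]})\big|<1/k .
\]
By the continuity in Proposition \ref{prop:full}, each of these countably many conditions defines an open subset of $\Ll$.
\end{proof}

\section{The linear-quadratic model and a revealing variant}\label{sec:LQ}

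\subsection{The linear-quadratic model}

Theorem \ref{thm:main} cannot hold for every cost. To see this, we add private shocks to the linear-quadratic model with mean-reverting supply of \cite[Section 5]{GGR}. Let $m=1$, $b=-y$, and $S=q(t)+\sigma_0y$, with $q$ smooth and $\sigma_0>0$. Take $N\geq2$ identical agents with $\sigma_i=\sigma>0$ and
\[
L(x,v)=\frac\eta2(x-\kappa)^2+\frac c2v^2,\qquad\Psi(x)=\frac\gamma2(x-\zeta)^2,\qquad c>0,\quad\eta,\gamma\geq0 .
\]

\begin{proposition}\label{prop:LQ}
Suppose that $\gamma\neq\eta$ and that $\GG^1$ is generated by $(X^1_0,W^1)$. Then the full-information equilibrium does not solve Problem \ref{pb}.
\end{proposition}

\begin{proof}
Let $\bar X$ be the mean inventory. Define
\[
\alpha(t)=\gamma+\eta(T-t),\qquad\beta(t)=\int_t^T\alpha(s)e^{t-s}ds,\qquad k'=\frac{k^2}c-\eta,\quad k(T)=\gamma .
\]
The Riccati equation has a non-negative solution on $[0,T]$. Up to a deterministic function of time common to all agents, $P^i=k(X^i-\bar X)+\alpha\bar X+\beta Q$. Therefore,
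\[
v^i=Q-\frac kc(X^i-\bar X),\qquad\varpi=-(c+\beta)Q-\alpha\bar X+\text{a deterministic function}.
\]
The function $\alpha c-k(c+\beta)$ does not vanish identically. If it did, differentiation would give $(k-\eta)\beta=0$. Since $\beta>0$ on $[0,T)$, we would get $\gamma=k(T)=\eta$.

Let $h_Q=t\alpha$ and $h_X=-t(c+\beta)$. Shift $W^0$ by $\sigma_0^{-1}\int_0^t(h_Q'+h_Q)$, and shift $W^2$ by $N\sigma^{-1}(h_X-\int_0^th_Q)$. This adds $(h_Q,h_X)$ to $(Q,\bar X)$, and it leaves $(X^1_0,W^1,\varpi)$ unchanged. It adds to $X^1$ the solution of
\[
h'=-\frac kc\,h+\frac tc\big(\alpha c-k(c+\beta)\big),\qquad h(0)=0 .
\]
Hence, it adds $h'\not\equiv0$ to $v^1$. By the Cameron--Martin theorem, the shift preserves null sets. Thus, $v^1$ is not a.s. a function of $(X^1_0,W^1,\varpi)$.
\end{proof}

By Theorem \ref{thm:main}, an arbitrarily small smooth change of $L$ removes this obstruction.

\subsection{Explicit revealing markets}

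We keep the quadratic trading cost, but we take a bounded supply and bounded marginal terminal costs.

\begin{theorem}\label{thm:explicit}
In addition to Assumptions \ref{h:init}--\ref{h:Psi}, suppose the following.
\begin{itemize}
\item $m=1$, all $\sigma_i>0$, and $L^i=\frac c2v^2$ with $c>0$.
\item $b$ and $S$ are real analytic functions of $y$ alone, with finite limits at $\pm\infty$, and $S'>0$.
\item $\Psi^i$ depends only on $x$, $\Psi^i_x$ is bounded, and $\Psi^i_{xx}>0$.
\end{itemize}
Let $\rho_0=Nc\,(S(+\infty)-S(-\infty))$ and $\rho_i=\Psi^i_x(+\infty)-\Psi^i_x(-\infty)$. If $\rho_0\neq\rho_i$ for every agent $i$, and $\rho_i\neq\rho_j$ for agents of different types, then the market is revealing.
\end{theorem}

For instance, one may take identical agents with $\Psi=\log\cosh$, $S=\tanh$, $b=-\tanh$, and $Nc\neq1$. The idea of the proof is that the price reveals the restriction of $\Phi$ to a two-dimensional plane through the state. We read each coordinate of the state from the behavior of this restriction at infinity.

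\begin{proof}
Write $z_0=y$ and $z_i=x_i$. With $\bar p=\frac1N\sum_ip_i$, we have
\[
\Phi=-cS-\bar p,\qquad V_i=S+(\bar p-p_i)/c,\qquad f=0 .
\]
Thus, $p_i(t,z)=\Ee[\Psi^i_x(X^i_T)\,|\,Z_t=z]$. It follows that $p$ and the drift are bounded. It also follows that $p_i\to\Psi^i_x(\pm\infty)$ as $x_i\to\pm\infty$, uniformly in the other variables.

Smooth solutions of a uniformly parabolic semilinear system with real analytic coefficients and nonlinearity are real analytic in the space variables at interior times \cite{Fri}. Fix $t\in(0,T)$. Then $\Phi=\Phi(t,\cdot)$ is real analytic on $\Rr^n$.

\emph{Step 1: limits at infinity.} Let $I\subset\{0,\dots,N\}$, and choose signs $\epsilon_j$ for $j\notin I$. Consider translates of $p$ by vectors whose $j$-th coordinate is zero for $j\in I$ and tends to $\epsilon_j\infty$ for $j\notin I$. All derivatives of $p$ are bounded, so subsequences converge locally uniformly with all derivatives. Each limit solves \eqref{eq:pde} with the data that depend on $z_j$, $j\notin I$, replaced by their constant limits.

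This limit system has at most one bounded solution with bounded derivatives. Indeed, the difference of two solutions solves a linear system with bounded coefficients, coupled only in the terms of order zero. It vanishes by the Feynman--Kac formula and Gronwall's inequality. Hence, the limit is unique and invariant under translations in $z_j$ for $j\notin I$. So the translates of $\Phi$ converge to a real analytic function $\Phi^{I,\epsilon}$ of $(z_j)_{j\in I}$. In particular,
\begin{equation}\label{eq:corner}
\Phi^{\emptyset,\epsilon}=\mathrm{const}-\frac1N\sum_{j=0}^N\rho_j1_{\{\epsilon_j=+\}} .
\end{equation}

Each $\Phi^{\{j\},\epsilon}$ is strictly decreasing. For $j=0$, it equals $-cS$ plus a constant. For $j\geq1$, the limits of $S$ and of $p_l$, $l\neq j$, are constant. The limit of $\partial_jp_j$ then solves a scalar linear parabolic equation with bounded coefficients and terminal value $\Psi^j_{xx}>0$, so it is positive.

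\emph{Step 2: the plane is in general position.} Let $g=\Gamma(\Phi,\Phi)$. We claim that, for $i\neq j$,
\[
\partial_i\Phi\,\partial_jg-\partial_j\Phi\,\partial_ig\not\equiv0 .
\]
Suppose not. Rescale the coordinates so that $\Sigma$ is the identity, and let $\phi=\Phi^{\{i,j\},\epsilon}$ for any choice of signs. Passing to the limit, $\nabla\phi$ and $D^2\phi\,\nabla\phi$ are parallel throughout $\Rr^2$. Along a ray in an open quadrant, $\phi$ tends to the corresponding value in \eqref{eq:corner}. The four quadrants give at least three distinct values. In particular, $\phi$ is not constant.

In a disk where $\nabla\phi\neq0$, the integral curves of $\nabla\phi$ are segments. Let $\ell_s$ be the lines that contain them, parametrized by a short transversal. By analyticity, $\nabla\phi$ is parallel to $\ell_s$ along the whole line, and its zeros on that line are isolated. If two of these lines cross, they do so at a zero of $\nabla\phi$.

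If all the $\ell_s$ are parallel, one directional derivative of $\phi$ vanishes on an open set, and hence everywhere. Then $\phi$ is a function of one linear form. Otherwise, there are $s_0$ and an interval of $s$ for which $\ell_s$ crosses $\ell_{s_0}$. The crossing point is continuous in $s$ and lies in a discrete set, so it is constant. The angular derivative of $\phi$ about this point vanishes on an open set, and hence everywhere. Then $\phi$ is radial about that point. In both cases, the limits of $\phi$ along rays take at most two values, apart from two exceptional directions. This contradiction proves the claim.

Let $A(z)$ be the $n\times2$ matrix with columns $\xi_\Phi(z)$ and $\xi_g(z)$. Let $\mathcal R$ be the open set where its rows $A_j(z)$ are pairwise linearly independent. By the claim and analyticity, $\mathcal R$ has full measure.

\emph{Step 3: recovery of the state.} Suppose that all functions in $\Aa$ agree at $z,z'\in\mathcal R$. Apply Lemma \ref{lem:taylor} to $u_1\Phi+u_2g$. By analyticity,
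\begin{equation}\label{eq:slice}
\Phi\big(z+rA(z)u\big)=\Phi\big(z'+rA(z')u\big)\qquad\text{for all }u\in\Rr^2,\ r\in\Rr .
\end{equation}
Let $r\to+\infty$. By \eqref{eq:corner}, for all $u$ outside finitely many lines,
\[
\sum_j\rho_j1_{\{A_j(z)\cdot u>0\}}=\sum_j\rho_j1_{\{A_j(z')\cdot u>0\}} .
\]
The left-hand side jumps exactly across the $n$ distinct lines $A_j(z)^\perp$. It increases by $\rho_j$ when the $j$-th line is crossed in the direction of $A_j(z)$. Hence, there is a permutation $\pi$ such that $\rho_{\pi(j)}=\rho_j$ and $A_{\pi(j)}(z')$ is a positive multiple of $A_j(z)$. By hypothesis, $\pi$ fixes $0$ and preserves types. Relabeling $z'$ within types changes neither its configuration nor the values of the functions in $\Aa$. Thus, we may assume that $\pi$ is the identity.

Fix $j$, take $u\neq0$ orthogonal to $A_j(z)$, and let $\epsilon_l$ be the sign of $A_l(z)\cdot u$ for $l\neq j$. Letting $r\to+\infty$ in \eqref{eq:slice}, we get $\Phi^{\{j\},\epsilon}(z_j)=\Phi^{\{j\},\epsilon}(z'_j)$. By Step 1, $z_j=z'_j$. Proposition \ref{prop:criterion} completes the proof.
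\end{proof}

\section{Conclusions and further directions}

For generic smooth convex costs, the price of the random-supply model both clears the market and tells each agent all that it needs to know. The full-information assumption can therefore be removed for every finite $N$, with exact balance and no loss of efficiency. In this equilibrium, additional private signals have no value to an agent, although the supply is noisy. The linear-quadratic model behaves differently, because the volatility of its price does not depend on the state. For questions about information, it is not a reliable guide to nearby models.

Three questions remain open. First, we have not shown that Problem \ref{pb} has no other, less informative, solutions. Second, our reconstruction uses iterated quadratic variations of an exactly observed path. We give no rate for sampled prices, and we expect any such rate to deteriorate as $N$ grows. Third, the count in Proposition \ref{prop:separate} needs a finite-dimensional state. We do not know whether the price reveals an unknown distribution of a continuum of agents.

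\begin{thebibliography}{99}

\bibitem{Aey} D.~Aeyels, Generic observability of differentiable systems, \emph{SIAM J. Control Optim.} 19 (1981), 595--603.

\bibitem{ACP} R.~A\"id, A.~Cosso, and H.~Pham, Equilibrium price in intraday electricity markets, \emph{Math. Finance} 32 (2022), 517--554.

\bibitem{Al1} B.~Allen, Generic existence of completely revealing equilibria for economies with uncertainty when prices convey information, \emph{Econometrica} 49 (1981), 1173--1199.

\bibitem{Al2} B.~Allen, Strict rational expectations equilibria with diffuseness, \emph{J. Econom. Theory} 27 (1982), 20--46.

\bibitem{BH} N.~Bouleau and F.~Hirsch, \emph{Dirichlet Forms and Analysis on Wiener Space}, de Gruyter, 1991.

\bibitem{CKX} D.~Crisan, M.~Kouritzin, and J.~Xiong, Nonlinear filtering with signal dependent observation noise, \emph{Electron. J. Probab.} 14 (2009), 1863--1883.

\bibitem{Del} F.~Delarue, On the existence and uniqueness of solutions to FBSDEs in a non-degenerate case, \emph{Stochastic Process. Appl.} 99 (2002), 209--286.

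\bibitem{Fri} A.~Friedman, On the regularity of the solutions of non-linear elliptic and parabolic systems of partial differential equations, \emph{J. Math. Mech.} 7 (1958), 43--59.

\bibitem{FT1} M.~Fujii and A.~Takahashi, A mean field game approach to equilibrium pricing with market clearing condition, \emph{SIAM J. Control Optim.} 60 (2022), 259--279.

\bibitem{FT2} M.~Fujii and A.~Takahashi, Strong convergence to the mean field limit of a finite agent equilibrium, \emph{SIAM J. Financial Math.} 13 (2022); arXiv:2010.09186.

\bibitem{Fut} C.~Futia, Rational expectations in stationary linear models, \emph{Econometrica} 49 (1981), 171--192.

\bibitem{GGL} D.~Gomes, J.~Gutierrez, and M.~Lauri\`ere, Machine learning architectures for price formation models with common noise, arXiv:2305.17618.

\bibitem{GGR} D.~Gomes, J.~Gutierrez, and R.~Ribeiro, A random-supply mean field game price model, \emph{SIAM J. Financial Math.} 14 (2023), 188--222; arXiv:2109.01478.

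\bibitem{GS} D.~Gomes and J.~Sa\'ude, A mean-field game approach to price formation, \emph{Dyn. Games Appl.} 11 (2021), 29--53.

\bibitem{GrSt} S.~Grossman and J.~Stiglitz, On the impossibility of informationally efficient markets, \emph{Amer. Econom. Rev.} 70 (1980), 393--408.

\bibitem{Hay} F.~A.~Hayek, The use of knowledge in society, \emph{Amer. Econom. Rev.} 35 (1945), 519--530.

\bibitem{Hel} M.~Hellwig, On the aggregation of information in competitive markets, \emph{J. Econom. Theory} 22 (1980), 477--498.

\bibitem{JL} M.~Joannides and F.~LeGland, Nonlinear filtering with continuous time perfect observations and noninformative quadratic variation, in \emph{Proc. 36th IEEE Conference on Decision and Control}, 1997.

\bibitem{Jor} J.~Jordan, The generic existence of rational expectations equilibrium in the higher dimensional case, \emph{J. Econom. Theory} 26 (1982), 224--243.

\bibitem{JR} J.~Jordan and R.~Radner, Rational expectations in microeconomic models: an overview, \emph{J. Econom. Theory} 26 (1982), 201--223.

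\bibitem{Kre} D.~Kreps, A note on ``fulfilled expectations'' equilibria, \emph{J. Econom. Theory} 14 (1977), 32--43.

\bibitem{Rad} R.~Radner, Rational expectations equilibrium: generic existence and the information revealed by prices, \emph{Econometrica} 47 (1979), 655--678.

\bibitem{SYC} T.~Sauer, J.~Yorke, and M.~Casdagli, Embedology, \emph{J. Stat. Phys.} 65 (1991), 579--616.

\bibitem{Tak} F.~Takens, Detecting strange attractors in turbulence, in \emph{Dynamical Systems and Turbulence}, Lecture Notes in Math. 898, Springer, 1981, 366--381.

\bibitem{Tow} R.~Townsend, Forecasting the forecasts of others, \emph{J. Polit. Econ.} 91 (1983), 546--588.

\bibitem{Wan} J.~Wang, A model of intertemporal asset prices under asymmetric information, \emph{Rev. Econom. Stud.} 60 (1993), 249--282.

\end{thebibliography}

\end{document}
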